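\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bPhi}{\overline{\Phi}}

\begin{document}

\begin{center}
{\LARGE A Short Proof of the Exact Moderate and Large Deviation Theorem for Linear Processes}

\bigskip Claude. Autonomous unpublished manuscript
\end{center}

\bigskip\textbf{Abbreviated Title: }{\Large Exact Deviations by Replacement}

\begin{center}
\bigskip\textbf{Abstract}
\end{center}

Peligrad, Sang, Zhong and Wu showed that the tail of a linear process with
regularly varying innovations is asymptotic to the normal tail plus the sum of
the tails of the individual terms. We prove their theorem, under the same
assumptions and on the same range, from Taylor's formula and Chebyshev's
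inequality. Both terms of the approximation come from one application of
Lindeberg's replacement method, and the error is bounded by iterating the same
estimate. The proof needs no exponential inequality, no change of measure and
no earlier deviation theorem, and it does not separate moderate from large
deviations. It applies directly to infinite sums, and hence to moving averages
with long memory. When both tails vary regularly, it also allows coefficients
of either sign.

\section{Introduction and notations}

Consider independent copies $(\xi_i)_{i\in\mathbb{Z}}$ of a centered random
variable with finite variance, and form the linear process
\begin{equation}
S_n=\sum_{i=1}^{k_n}c_{ni}\xi_i,\qquad
\sigma_n^2=\EE S_n^2=\EE\xi_0^2\sum_{i=1}^{k_n}c_{ni}^2. \label{gln}
\end{equation}
Here the $c_{ni}$ are constants with $0<\sigma_n<\infty$, and $k_n=\infty$ is
allowed. Suppose that the right tail of the innovations varies regularly:
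\begin{equation}
\PP(\xi_0\geq x)=x^{-t}h(x),\quad\text{where }t>2\text{ and }h
\text{ is slowly varying at }\infty. \label{tail}
\end{equation}
The sum can exceed a high level through many small terms or through one large
term. Peligrad, Sang, Zhong and Wu (2014) proved that these two contributions
add up. If $\xi_0$ has an absolute moment of order greater than $2$ and the
coefficients are positive and uniformly negligible, then
$\PP(S_n\geq x\sigma_n)/N_n(x)\to1$ uniformly in $x\geq c>0$, where
\begin{equation}
N_n(x)=1-\Phi(x)+\sum_{i=1}^{k_n}\PP(c_{ni}\xi_0\geq x\sigma_n) \label{defN}
\end{equation}
and $\Phi$ is the standard normal distribution function. The purpose of this
paper is to give a short and self-contained proof of this result.

For equal coefficients the approximation goes back to A. Nagaev (1969); see
Theorem 1.9 in S. Nagaev (1979). Related results for sums of independent
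variables are in Pinelis (1981, 1985) and Rozovskii (1994). For general
coefficients, Peligrad et al. first compare $S_n$ with a truncated sum, by
counting the large summands. In one zone of $x$ they bound the truncated sum by
the Fuk--Nagaev inequality. In another they use the moderate deviation theorem
of Frolov (2005), along with a version for truncated variables taken from its
proof. They then show that the zones overlap. Infinite sums need a further
argument based on Rosenthal's inequality. Sang and Xiao (2018) follow the same
plan for linear random fields.

We use none of these results. Following Lindeberg (1922), we exchange the
summands for normal variables one at a time. At each exchange we apply Taylor's
formula only on the event that the \emph{other} summands already total at least
$(1-\theta)x\sigma_n$, where $\theta$ is a small constant. Off this event, the
level can be reached only by a large value of the summand being exchanged, and
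this produces the sum in (\ref{defN}). On this event, the error is a small
factor times a tail probability of the same kind at a slightly lower level. The
estimate can therefore be applied to its own error term. Since the tail
(\ref{tail}) is polynomial, a fixed number of iterations suffices, however
large $x$ is.

Several of the ingredients have earlier sources. Bolthausen (1982) combined
Lindeberg's method with a recursion to obtain rates in the central limit
theorem. To our knowledge, iterating the method to control relative errors is
due to Bentkus (1987); see also Bentkus and Ra\v{c}kauskas (1990). These works
concern the Gaussian zone, under moment conditions of exponential type.
Eichelsbacher and L\"{o}we (2017) applied the method to moderate deviations in
logarithmic form. Burov (2026) expands the density of an i.i.d.\ sum around the
normal density, and observes that the term with one original summand on a
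Gaussian background accounts for the large jump. Our Lemma \ref{iter} is an
inequality of Fuk--Nagaev type. The point of the present paper is that one
localized replacement estimate, Lemma \ref{swap}, gives this inequality and
both terms of (\ref{defN}).

Section 2 states the results and Section 3 proves them. The Appendix lists the
textbook facts that we use.

We write $\bPhi=1-\Phi$, and $I(\cdot)$ for an indicator. For nonnegative
sequences, $a_n\sim b_n$ stands for $a_n/b_n\to1$, and $a_n\ll b_n$ stands for
$a_n=O(b_n)$.

\section{Main Results}

The following assumption is in force everywhere below.

\medskip
\textbf{Condition A.} The variables $(\xi_i)_{i\in\mathbb{Z}}$ are i.i.d.,
$\EE\xi_0=0$, and $\EE|\xi_0|^p<\infty$ for some $p>2$.

\subsection{General linear processes}

Uniform negligibility of the coefficients means that
\begin{equation}
\max_i c_{ni}^2/\sigma_n^2\to0\quad\text{as }n\to\infty. \label{neg}
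\end{equation}
The first statement is Theorem 2.1 of Peligrad et al. (2014), with infinite
sums included.

\begin{theorem}
\label{main} Suppose that Condition A, (\ref{tail}) and (\ref{neg}) hold, and
that $c_{ni}>0$. Then, for every sequence $(x_n)$ with $\inf_nx_n>0$,
\begin{equation}
\PP(S_n\geq x_n\sigma_n)=(1+o(1))\Big[1-\Phi(x_n)
+\sum_{i=1}^{k_n}\PP(c_{ni}\xi_0\geq x_n\sigma_n)\Big]
\quad\text{as }n\to\infty. \label{result}
\end{equation}
\end{theorem}

\begin{remark}
Since the sequence is arbitrary, (\ref{result}) is uniform in $x\geq c$ for
each $c>0$. In particular it covers the region where the two terms are
comparable. Peligrad et al. also have one result for each zone under weaker
assumptions (their Theorems 2.2 and 2.3). These are neither used nor reproved
here.
\end{remark}

Positivity of the coefficients serves only to keep the left tail of $\xi_0$ out
of (\ref{defN}). It can be exchanged for an assumption on that tail.

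\begin{theorem}
\label{signed} Suppose that Condition A, (\ref{tail}) and (\ref{neg}) hold, and
that $-\xi_0$ also satisfies (\ref{tail}), with its own exponent $t'>2$ and its
own slowly varying function. Then (\ref{result}) holds for real coefficients
$c_{ni}$ and every sequence with $\inf_nx_n>0$.
\end{theorem}

\subsection{Application to moving averages}

Let $U_k=\sum_{i\in\mathbb{Z}}a_{k-i}\xi_i$ with $\sum_ia_i^2<\infty$. The long
memory case $\sum_i|a_i|=\infty$ is permitted. Then
\[
S_n=U_1+\cdots+U_n=\sum_{i\in\mathbb{Z}}b_{ni}\xi_i,\qquad
b_{ni}=a_{1-i}+\cdots+a_{n-i},
\]
which has the form (\ref{gln}) with $k_n=\infty$ once $\mathbb{Z}$ is
enumerated.

\begin{corollary}
\label{MA} Suppose that Condition A and (\ref{tail}) hold and that
$\sigma_n\to\infty$. Suppose also that either all $b_{ni}$ are positive, or
$-\xi_0$ is as in Theorem \ref{signed}. Then (\ref{result}) holds, with the
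coefficients $b_{ni}$, whenever $\inf_nx_n>0$.
\end{corollary}

For positive $b_{ni}$ this is the first assertion of Corollary 2.3(i) in
Peligrad et al. (2014).

\section{Proofs}

After rescaling the innovations and the coefficients, and lowering $p$ if
necessary, we may assume that
\[
\EE\xi_0^2=1,\qquad\sum_ic_{ni}^2=1,\qquad
\delta:=\max_i|c_{ni}|\to0,\qquad2<p\leq3.
\]
We usually omit the index $n$. Put $X_i=c_i\xi_i$ and $Y_i=c_iZ_i$, where the
$Z_i$ are independent standard normal variables, independent of $(\xi_i)$.
Define
\begin{equation}
T(y)=\sum_i\PP(X_i\geq y),\qquad
L=\sum_i\EE|X_i|^p\leq\delta^{p-2}\EE|\xi_0|^p. \label{defTL}
\end{equation}

\subsection{Preliminary approximations}

In this subsection $n$ is fixed. A \emph{mixed sum} is a sum $\sum_iV_i$ in
which each $V_i$ is chosen, nonrandomly, among $X_i$, $Y_i$ and $0$. Every mixed
sum converges in mean square, is centered, and has variance at most $1$. Let
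\[
M(y)=\sup\{\PP(W\geq y):W\text{ is a mixed sum}\}.
\]

Fix a $C^3$ function $\psi:\mathbb{R}\to[0,1]$ that equals $0$ on $(-\infty,0]$
and $1$ on $[1,\infty)$. For $a\in\mathbb{R}$ and $\eta>0$ set
$f_{a,\eta}(w)=\psi((w-a)/\eta)$, so that
\begin{equation}
I(w\geq a+\eta)\leq f_{a,\eta}(w)\leq I(w>a). \label{sandwich}
\end{equation}
Let $K=3\max(\Vert\psi''\Vert_\infty,\Vert\psi'''\Vert_\infty)$.

\begin{lemma}
\label{swap} Let $H$ be a mixed sum, let $\mathcal{I}$ be the set of indices at
which it uses $X_i$, and let $G$ be obtained from $H$ by changing each of these
$X_i$ to $Y_i$. There are mixed sums $W_i$, $i\in\mathcal{I}$, with $W_i$
independent of $(X_i,Y_i)$, such that for $f=f_{a,\eta}$ and every $b<a$,
\begin{equation}
|\EE f(H)-\EE f(G)-J_X+J_Y|\leq KL\eta^{-p}M(b), \label{key}
\end{equation}
where
\begin{align}
J_X&:=\sum_{i\in\mathcal{I}}\EE[f(W_i+X_i)I(W_i<b)]\leq T(a-b), \label{JX}\\
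J_Y&:=\sum_{i\in\mathcal{I}}\EE[f(W_i+Y_i)I(W_i<b)]
\leq\sum_i\PP(Y_i\geq a-b). \label{JY}
\end{align}
\end{lemma}

\textbf{Proof.} Let $H_j$ be the mixed sum that agrees with $H$ at the indices
$i\leq j$ and with $G$ at the others. For $i\in\mathcal{I}$ put
$W_i=H_i-X_i=H_{i-1}-Y_i$. We have $H_0=G$, and $H_j\to H$ in mean square.
Since $f$ is Lipschitz, telescoping gives
\begin{equation}
\EE f(H)-\EE f(G)=\sum_{i\in\mathcal{I}}\EE[f(W_i+X_i)-f(W_i+Y_i)].
\label{tele}
\end{equation}
The events $\{W_i<b\}$ contribute $J_X-J_Y$ to this sum. The bounds in
(\ref{JX}) and (\ref{JY}) hold because $w<b$ and $f(w+y)\neq0$ imply $y>a-b$.
Both bounds are at most $(a-b)^{-2}$, by Chebyshev's inequality.

On the events $\{W_i\geq b\}$ we use Taylor's formula:
\[
\Big|f(w+y)-f(w)-yf'(w)-\frac{y^2}{2}f''(w)\Big|
\leq\frac K3\min\big(|y/\eta|^2,|y/\eta|^3\big)\leq\frac K3|y/\eta|^p.
\]
The variables $X_i$ and $Y_i$ are independent of $W_i$ and have the same first
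two moments. Hence the polynomial terms cancel, and
\[
\big|\EE[(f(W_i+X_i)-f(W_i+Y_i))I(W_i\geq b)]\big|
\leq\frac K3\eta^{-p}(\EE|X_i|^p+\EE|Y_i|^p)M(b).
\]
Since $\EE|Y_i|^p\leq2|c_i|^p\leq2\EE|X_i|^p$, summing over $i$ proves
(\ref{key}). $\lozenge$

\medskip
The same estimate now bounds the factor $M(b)$ in its own error term.

\begin{lemma}
\label{iter} For all $z,s>0$ and every integer $m\geq1$,
\[
M(z+2ms)\leq m\big(\bPhi(z)+T(s)\big)+(KLs^{-p})^m.
\]
\end{lemma}

\textbf{Proof.} We may assume that $q:=KLs^{-p}\leq1$. Let $b\geq z$, and apply
Lemma \ref{swap} to an arbitrary mixed sum $H$, with $a=b+s$ and $\eta=s$. By
(\ref{sandwich}), $\PP(H\geq b+2s)\leq\EE f(H)$. Also $\EE f(G)\leq\bPhi(z)$,
because $G$ is centered normal with variance at most $1$. Since $J_X\leq T(s)$
and $J_Y\geq0$, taking the supremum over $H$ gives
\[
M(b+2s)\leq\bPhi(z)+T(s)+qM(b).
\]
Use this for $b=z,z+2s,\ldots,z+2(m-1)s$, starting from $M(z)\leq1$. $\lozenge$

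\subsection{Proof of Theorem \ref{main}}

Write $x=x_n$ and $N=\bPhi(x)+T(x)$. We must show that $\PP(S_n\geq x)\sim N$.
We shall apply Lemma \ref{swap} with $H=S_n$, so that $G$ is standard normal.

By passing to subsequences, we may assume that $x\to x_0\in(0,\infty]$. If
$x_0<\infty$, then $T(x)\leq Lx^{-p}\to0$, and the claim is the central limit
theorem. (The latter follows from (\ref{key}) on letting $b\to-\infty$, because
$L\to0$.) From now on $x\to\infty$ and $n$ is large.

\medskip
\emph{Step 1: consequences of regular variation.} All the numbers $u=x/c_i$ are
at least $x/\delta$, which tends to infinity. Thus any asymptotic relation
valid as $u\to\infty$ holds uniformly in $i$ and can be summed over $i$. For
fixed $\lambda>0$, condition (\ref{tail}) gives in this way
$T(\lambda x)\sim\lambda^{-t}T(x)$. As $T$ is monotone, it follows that
\begin{equation}
T(\lambda x)\ll T(x),\qquad\text{and}\qquad
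T(y_n)\sim T(x)\ \text{ whenever }y_n\sim x. \label{R1}
\end{equation}
In the same way, the relation $\bPhi(\lambda u)=o(\PP(\xi_0\geq u))$, which
follows from (\ref{poly}) and (\ref{mills}), gives
\begin{equation}
\sum_i\PP(Y_i\geq\lambda x)=o(T(x)). \label{R2}
\end{equation}
Define $\varepsilon$ by $\varepsilon^{p+1}=Lx^{-p}$. By (\ref{defTL}),
$\varepsilon^{p+1}\ll(\delta/x)^{p-2}\to0$. Fix an integer $m>t(p+1)/(p-2)$.
Keeping only the largest term of $T(x)$ and using (\ref{poly}), we get
\begin{equation}
T(x)\geq\PP(\xi_0\geq x/\delta)\geq\varepsilon^m. \label{R3}
\end{equation}

\emph{Step 2: a rough bound just below the level $x$.} Put
\[
\theta=\frac1{8m},\qquad b=(1-\theta)x,\qquad z=(1-2\theta)x.
\]
Because $(1-2\theta)^2>1-4\theta$, relations (\ref{mills}) and (\ref{R3}) give
\begin{equation}
e^{-z^2/2}\ll\bPhi(x)^{1-4\theta}\leq N^{1-4\theta}
\leq\varepsilon^{-4\theta m}N=\varepsilon^{-1/2}N. \label{gauss}
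\end{equation}
Apply Lemma \ref{iter} with $s=\theta x/(2m)$, so that $z+2ms=b$. By
(\ref{R1}), (\ref{R3}) and (\ref{gauss}),
\begin{equation}
M(b)\ll e^{-z^2/2}+T(x)+\varepsilon^{(p+1)m}\ll\varepsilon^{-1/2}N.
\label{rough}
\end{equation}

\emph{Step 3: the two main terms.} Let $\eta=\varepsilon x$. By
(\ref{sandwich}),
\[
\EE f_{x,\eta}(S_n)\leq\PP(S_n\geq x)\leq\EE f_{x-\eta,\eta}(S_n).
\]
It is therefore enough to prove that $\EE f(S_n)=N+o(N)$ for $f=f_{a,\eta}$
with $a=x$ or $a=x-\eta$. For large $n$ we have $a-b\geq\theta x/2$ and
$\sqrt x<b$. Since $L\eta^{-p}=\varepsilon$, relations (\ref{key}) and
(\ref{rough}) give
\begin{equation}
\EE f(S_n)=\EE f(G)+J_X-J_Y+O(\varepsilon^{1/2}N). \label{final}
\end{equation}
Here $J_Y=o(N)$, by (\ref{JY}) and (\ref{R2}). For the normal term,
(\ref{gauss}) gives
\[
|\EE f(G)-\bPhi(x)|\leq\PP(|G-x|\leq\eta)\leq\varepsilon xe^{-b^2/2}
\ll\varepsilon e^{-z^2/2}\ll\varepsilon^{1/2}N.
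\]
It remains to evaluate $J_X$. By (\ref{sandwich}),
\begin{align*}
f(W_i+X_i)I(W_i<b)&\geq I(|W_i|\leq\sqrt x,\ X_i\geq x+\eta+\sqrt x),\\
f(W_i+X_i)I(W_i<b)&\leq I(X_i\geq x-\eta-\sqrt x)
+I(|W_i|>\sqrt x,\ X_i\geq\theta x/2).
\end{align*}
Now $W_i$ is independent of $X_i$, and $\PP(|W_i|>\sqrt x)\leq1/x$ by
Chebyshev's inequality. Taking expectations and summing over $i$, we obtain
\[
(1-1/x)\,T(x+\eta+\sqrt x)\leq J_X\leq T(x-\eta-\sqrt x)+T(\theta x/2)/x.
\]
Since $\eta+\sqrt x=o(x)$, (\ref{R1}) shows that $J_X\sim T(x)$. Thus
(\ref{final}) becomes $\EE f(S_n)=\bPhi(x)+T(x)+o(N)$, as required. $\lozenge$

\subsection{Proof of Theorem \ref{signed}}

The signs of the coefficients and condition (\ref{tail}) were used only in Step
1, to obtain (\ref{R1}), (\ref{R2}) and $T(x)\geq\varepsilon^m$. Discard the
zero coefficients and divide the others into two groups according to sign. In
the negative group write $X_i=|c_i|(-\xi_i)$. The argument of Step 1 gives
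(\ref{R1}) and (\ref{R2}) for each nonempty group, and hence for their union.
Moreover,
\[
T(x)\geq\min\{\PP(\xi_0\geq x/\delta),\ \PP(-\xi_0\geq x/\delta)\}
\geq\varepsilon^m
\]
for large $n$, if we choose $m>\max(t,t')(p+1)/(p-2)$. The rest of the proof is
unchanged. $\lozenge$

\subsection{Proof of Corollary \ref{MA}}

Only (\ref{neg}) has to be checked. It was established by Peligrad and Utev
(1997), and we include the short argument. Since
$b_{nj}-b_{n,j-1}=a_{1-j}-a_{n+1-j}$, the Cauchy--Schwarz inequality gives
\[
\sup_ib_{ni}^2\leq\sum_j|b_{nj}^2-b_{n,j-1}^2|
\leq4\Big(\sum_ja_j^2\Big)^{1/2}\Big(\sum_jb_{nj}^2\Big)^{1/2}
\ll\sigma_n=o(\sigma_n^2).\quad\lozenge
\]

\section{Appendix}

A slowly varying function $h$ satisfies $u^\gamma h(u)\to\infty$ for each
$\gamma>0$ (Bingham, Goldie and Teugels, 1987, Proposition 1.3.6). Hence
(\ref{tail}) implies
\begin{equation}
u^r\,\PP(\xi_0\geq u)\to\infty\quad\text{as }u\to\infty,\text{ for every }r>t.
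\label{poly}
\end{equation}
The normal tail satisfies
\begin{equation}
\bPhi(u)\leq e^{-u^2/2}\ \text{ for }u\geq0,\qquad
\bPhi(u)\sim\frac{e^{-u^2/2}}{u\sqrt{2\pi}}\ \text{ as }u\to\infty.
\label{mills}
\end{equation}

\begin{thebibliography}{99}

\bibitem{Be} Bentkus, V. (1987). On large deviations in Banach spaces.
\textit{Theory Probab. Appl.} \textbf{31}, 627--632.

\bibitem{BR} Bentkus, V. and Ra\v{c}kauskas, A. (1990). On probabilities of
large deviations in Banach spaces. \textit{Probab. Theory Related Fields}
\textbf{86}, 131--154.

\bibitem{BGT} Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987).
\textit{Regular Variation}. Cambridge University Press.

\bibitem{Bo} Bolthausen, E. (1982). Exact convergence rates in some martingale
central limit theorems. \textit{Ann. Probab.} \textbf{10}, 672--688.

\bibitem{Bu} Burov, S. (2026). A Gaussian-remainder hierarchy for sums of random
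variables with big-jump statistics. arXiv:2607.12357.

\bibitem{EL} Eichelsbacher, P. and L\"{o}we, M. (2017). Lindeberg's method for
moderate deviations and random summation. arXiv:1705.03837.

\bibitem{Fr} Frolov, A. N. (2005). On probabilities of moderate deviations of
sums of independent random variables. \textit{J. Math. Sci.} \textbf{127},
1787--1796.

\bibitem{Li} Lindeberg, J. W. (1922). Eine neue Herleitung des
Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \textit{Math. Z.}
\textbf{15}, 211--225.

\bibitem{NA} Nagaev, A. V. (1969). Limit theorems for large deviations where
Cram\'{e}r's conditions are violated (in Russian). \textit{Izv. Akad. Nauk UzSSR
Ser. Fiz.-Mat. Nauk} \textbf{6}, 17--22.

\bibitem{NS} Nagaev, S. V. (1979). Large deviations of sums of independent
random variables. \textit{Ann. Probab.} \textbf{7}, 745--789.

\bibitem{PSZW} Peligrad, M., Sang, H., Zhong, Y. and Wu, W. B. (2014). Exact
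moderate and large deviations for linear processes. \textit{Statist. Sinica}
\textbf{24}, 957--969. Statement numbers refer to arXiv:1111.0537.

\bibitem{PU} Peligrad, M. and Utev, S. (1997). Central limit theorem for linear
processes. \textit{Ann. Probab.} \textbf{25}, 443--456.

\bibitem{P81} Pinelis, I. F. (1981). A problem on large deviations in a space of
trajectories. \textit{Theory Probab. Appl.} \textbf{26}, 69--84.

\bibitem{P85} Pinelis, I. F. (1985). Asymptotic equivalence of the probabilities
of large deviations for sums and maximum of independent random variables (in
Russian). \textit{Trudy Inst. Mat. Sib. Otd. AN SSSR} \textbf{5}, 144--173.

\bibitem{Ro} Rozovskii, L. V. (1994). Probabilities of large deviations on the
whole axis. \textit{Theory Probab. Appl.} \textbf{38}, 53--79.

\bibitem{SX} Sang, H. and Xiao, Y. (2018). Exact moderate and large deviations
for linear random fields. \textit{J. Appl. Probab.} \textbf{55}, 431--449.
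arXiv:1709.00140.

\end{thebibliography}

\end{document}
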